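\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Lp}{\mathrm{L}^p(\mu)}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{H\!\!}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The spectrum of non-local OU operators]{The spectrum of non-local Ornstein-Uhlenbeck operators and compactness of their semigroups}
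\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the generator of an ergodic L\'evy-driven Ornstein-Uhlenbeck (OU) process on $\Lp$, where $\mu$ is the invariant distribution and $1<p<\infty$. Under the Hartman-Wintner condition on $\mu$ we determine the whole spectrum. It is the spectrum of the diffusion OU operator together with the half-plane $\Re z\le-\kappa/p$, where $\kappa\in[0,\infty]$ is an explicit tail index of $\mu$. Neither moments nor a Gaussian component are required. Without the Hartman-Wintner condition the same formula holds in an explicit right half-plane, which in general cannot be enlarged. We find necessary and sufficient conditions for the generalized eigenfunctions to span the polynomials, and for the semigroup to be compact. The latter answers a question of Sarkar.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
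A L\'evy-Ornstein-Uhlenbeck (L\'evy-OU) operator on $\R^d$ has the form
\begin{align*}
Au(x)={}&\tfrac12\tr(\Sigma\nabla^2u(x))+\langle Bx+b,\nabla u(x)\rangle\\
&+\int_{\R^d}\big[u(x+y)-u(x)-\langle\nabla u(x),y\rangle\one_{\{|y|\le1\}}\big]\Pi(dy).
\end{align*}
Here $B$ is a real matrix and $(b,\Sigma,\Pi)$ is the triplet of a L\'evy process $Z$. The associated process and semigroup are
\[
X^x_t=e^{tB}x+Y_t,\qquad Y_t=\int_0^te^{(t-s)B}dZ_s,\qquad P_tf(x)=\E f(X_t^x).
\]
Our only standing assumption is the following.

\begin{assumption}[Ergodicity]
The eigenvalues $\lambda_1,\dots,\lambda_d$ of $-B$ have positive real parts, and $\int_{|y|>1}\log|y|\,\Pi(dy)<\infty$.
\end{assumption}

By Sato and Yamazato \cite{SY} there is then a unique invariant distribution $\mu$. We always suppose that $\mu$ is not carried by an affine hyperplane. This is only a normalization. The affine hull of $\supp\mu$ is a translate of a $B$-invariant subspace, and after a translation, which changes only $b$, one may restrict to that subspace. We write $A_p$ for the generator of $(P_t)$ on $\Lp$.

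For non-degenerate diffusions and $1<p<\infty$, Metafune, Pallara and Priola \cite{MPP} proved that the spectrum of $A_p$ is
\[
\mathbb N(\lambda)=\Big\{-\sum_{i=1}^dn_i\lambda_i:\ n_i\in\mathbb N_0\Big\}.
\]
The closest work in the presence of jumps is that of Sarkar \cite[Theorems 4.1 and 4.2]{Sar}. He showed that $\mathbb N(\lambda)\subseteq\sigma(A_p)$ if $\Pi$ has all moments or the Gaussian component is non-degenerate. When both hold, he identified the \emph{point} spectrum as $\mathbb N(\lambda)$, with polynomial eigenfunctions and the multiplicities of the drift operator. Gordina and Sarkar \cite{GS} obtained analogous isospectrality results on step 2 Carnot groups. These results give the full spectrum when the semigroup is compact. For compactness, \cite[\S4.6]{Sar} contains a necessary condition (all moments of $\Pi$) and a sufficient one (a non-degenerate Gaussian component and $|\nabla\log\mu|\to\infty$), and asks for a characterization in terms of $\mu$. See \cite{ORW,Pes} for earlier results on compactness.

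Poincar\'e and entropy inequalities are known under domination conditions on the L\'evy measure \cite{RW,GI,AFP}. Spectra made of a half-plane and isolated eigenvalues are familiar for local and fractional Fokker-Planck operators on polynomially weighted spaces \cite{GW,HLZ}. In \cite{CFG} the fractional OU operator is diagonalized on a specially constructed space of radial functions. We know of no earlier determination of the $\Lp$-spectrum of a non-compact L\'evy-OU semigroup.

\subsection{Our contribution}
The results involve two numbers, defined in \S\ref{sec:ass}: a tail index $\kappa\in[0,\infty]$ and a jump activity $\fa\in(0,\infty]$. The Hartman-Wintner condition on $\mu$ is equivalent to $\fa=\infty$.

\subsubsection*{The full spectrum}
Theorem~\ref{thm:spec} states that
\begin{equation}\label{eq:main}
\sigma(A_p)=\mathbb N(\lambda)\cup\{z:\Re z\le-\kappa/p\}
\end{equation}
when $\fa=\infty$. For every ergodic L\'evy-OU operator, the two sides agree on $\{\Re z>-\fa/q\}$, where $1/p+1/q=1$. So the spectrum, unlike the point spectrum in \cite{Sar}, depends on the noise and on $p$. It can be the whole left half-plane even under the hypotheses of \cite{Sar}. For the fractional OU operator we compute $\kappa$ for every $B$, and find that an anisotropic drift can destroy the spectral gap.

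\subsubsection*{Optimal hypotheses for the eigenfunctions}
In Theorem~\ref{thm:eig} we describe the generalized eigenspaces without moment assumptions. The generalized eigenfunctions span the space of polynomials exactly when $\Pi$ has all moments and the Hartman-Wintner condition holds.

\subsubsection*{Compactness}
Theorem~\ref{thm:cpt} characterizes compactness with no additional assumption. With a non-degenerate Gaussian component, $P_t$ is compact for all $t>0$ if and only if $\mu(e^{-tB}x)/\mu(x)\to0$ as $|x|\to\infty$ for all $t>0$.

\subsubsection*{Limits of the formula}
For $\fa<\infty$ we do not compute the spectrum in $\{\Re z<-\fa/q\}$. Examples~\ref{ex:gamma} and~\ref{ex:group} show that \eqref{eq:main} can fail there in both directions, and that the spectrum can split into infinitely many separated vertical strips.

\subsection{Use of localization}
By H\"older's inequality, discarding noise paths of small probability changes $P_t$ little in operator norm. We use this to treat bounded sets, where the noise smooths, separately from infinity, where the drift acts like a weighted shift. To get the exact constant $\kappa/p$ we must discard only an exponentially small set of paths, and this requires a pigeonhole argument over time scales. To fill the half-plane we compare $A_p$ with a killed generator, using the Fredholm index and a theorem of Weis \cite{Weis}.

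Several ingredients are borrowed. The link operator $\Lambda$ and the use of normalized indicators to disprove compactness come from \cite{Sar}. Detecting polynomials through the decay of high derivatives goes back to \cite{MPP}. Differentiation along jump times is the method of Simon \cite{Sim}. Conjugation by a unimodular eigenfunction of the flow is standard for evolution semigroups \cite{CL}.

After fixing notation and assumptions, we state the results in \S\ref{sec:main} and give examples in \S\ref{sec:ex}. Preliminary estimates are in \S\ref{sec:prelim}, and the proofs occupy \S\S\ref{sec:pfeig}--\ref{sec:pfcpt}.

\section{Notation}
Throughout, $1<p<\infty$ and $1/p+1/q=1$. Function spaces are complex, $\|\cdot\|_p$ is the norm of $\Lp$, and operator norms refer to $\Lp$ unless stated otherwise. We write $D(x,r)$ for the open ball, $D_r=D(0,r)$, and $\lambda_*=\min_i\Re\lambda_i$. A measure and its density share a symbol.

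Let $\mu_t$ be the law of $Y_t$, and let $\nu_t$ be the image of $\mu$ under $e^{tB}$. Then $\mu=\nu_t*\mu_t$, and $\mu_t\to\mu$ weakly as $t\to\infty$. If $\Psi$ is the exponent of $Z$, the characteristic function of $\mu_t$ is $e^{\Psi_t}$, where $\Psi_t(\xi)=\int_0^t\Psi(e^{sB^*}\xi)ds$. The law $\mu$ has exponent $\Psi_\infty$, Gaussian covariance $\Sigma_\infty$ and L\'evy measure $\Pi_\infty=\int_0^\infty\Pi\circ e^{-sB}ds$.

Let $\Pol$ be the space of polynomials and $\Pol_p=\Pol\cap\Lp$. Put
\[
L=\langle Bx,\nabla\rangle,\qquad \Lambda f(x)=\int f(x+y)\mu(dy).
\]
The eigenvalues of $L$ on $\Pol$ form the set $\mathbb N(\lambda)$ and have finite algebraic multiplicity, as one sees by triangularizing $B$.

\section{Assumptions}\label{sec:ass}
We number the following conditions as in \cite{Sar}. None is assumed unless stated.

\begin{assumption}[Moments]
$\int_{|y|>1}|y|^n\Pi(dy)<\infty$ for all $n$. Equivalently, $\mu$ has all moments \cite[Lemma 6.2]{Sar}.
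\end{assumption}

\begin{assumption}[Hartman-Wintner condition]
$\Re\Psi_\infty(\xi)/\log(1+|\xi|)\to-\infty$ as $|\xi|\to\infty$.
\end{assumption}

\begin{assumption}[Non-degenerate Gaussian component]
The matrix $\int_0^te^{sB}\Sigma e^{sB^*}ds$ is invertible for all $t>0$. This implies H3.
\end{assumption}

Call a subspace $W\ne\R^d$ \emph{admissible} if it is $B$-invariant and contains the range of $\Sigma$. The \emph{jump activity} is
\[
\fa=\inf\{\Pi(\R^d\setminus W):W\text{ admissible}\},\qquad\inf\emptyset=\infty.
\]
Lemma~\ref{lem:sing} shows that $\fa>0$, and that H3 holds if and only if $\fa=\infty$.

For $t,r>0$ and $y\in\R^d$ put, with the convention $0/0=0$,
\[
\beta(t,r,y)=\limsup_{|x|\to\infty}\frac{\mu\big(e^{-tB}D(x,r)\big)}{\mu\big(D(x+y,2r)\big)}.
\]
Fix $r_0$ with $\mu(D_{r_0})>0$ and write $\beta(t)=\beta(t,r_0,0)$. The \emph{tail index} is
\[
\kappa=\liminf_{t\to\infty}\ -\frac1t\log\beta(t).
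\]
Since $\mu=\nu_t*\mu_t$, we have $\beta(t)\le1/\mu_t(D_{r_0})$, so $\kappa\in[0,\infty]$. Theorem~\ref{thm:spec} with $p$ large shows that $\kappa$ does not depend on $r_0$.

\section{Main Results}\label{sec:main}
\subsection{The spectrum}
Let $\mathbb H_p=\{z:\Re z>-\fa/q\}$. Under H3 this is all of $\mathbb C$.

\begin{theorem}\label{thm:spec}
For every ergodic L\'evy-OU operator and every $1<p<\infty$,
\[
\sigma(A_p)\cap\mathbb H_p=\big(\mathbb N(\lambda)\cup\{\Re z\le-\kappa/p\}\big)\cap\mathbb H_p.
\]
In particular, if H3 holds, then \eqref{eq:main} holds, and for $t>0$
\[
\sigma(P_t)=e^{t\mathbb N(\lambda)}\cup\{w:|w|\le e^{-\kappa t/p}\}.
\]
\end{theorem}

\begin{corollary}\label{cor:gap}
\begin{enumerate}
\item One has $\sigma(A_p)=\mathbb N(\lambda)$ for all $1<p<\infty$ if and only if H3 holds and $\kappa=\infty$.
\item Let $Jf=\int f\,d\mu$. Then $\|P_t-J\|$ decays exponentially if and only if $\kappa>0$. Under H3,
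\[
\lim_{t\to\infty}\frac1t\log\|P_t-J\|=-\min\{\lambda_*,\kappa/p\}.
\]
\end{enumerate}
\end{corollary}

\begin{remark}
The theorem does not extend to $p=1$. For a non-degenerate diffusion $\kappa=\infty$, while $\sigma(A_1)$ is the closed left half-plane \cite{MPP}.
\end{remark}

\subsection{Eigenfunctions and multiplicities}
\begin{theorem}\label{thm:eig}
\begin{enumerate}
\item The space $\Pol_p$ lies in the domain of $A_p$ and is invariant under $A_p$ and $L$. The operator $\Lambda$ is a bijection of $\Pol_p$, and $\Lambda A_p=L\Lambda$ there.
\item If $z\in\mathbb H_p$ and $k\ge1$, then
\[
\ker(A_p-z)^k=\Lambda^{-1}\{Q\in\Pol_p:(L-z)^kQ=0\}.
\]
\item If $\Re z>-\kappa/p$, every polynomial $Q$ with $(L-z)^kQ=0$ lies in $\Pol_p$.
\item If H2 holds and H3 fails, the point spectrum of $A_p$ contains a left half-plane.
\end{enumerate}
Consequently, the generalized eigenfunctions of $A_p$ span exactly $\Pol$ if and only if H2 and H3 hold. In that case the point spectrum is $\mathbb N(\lambda)$, with the algebraic and geometric multiplicities of $L$ on $\Pol$.
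\end{theorem}

\subsection{Compactness}
\begin{theorem}\label{thm:cpt}
Let $t_0\ge0$ and $1<p<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] $P_t$ is compact on $\Lp$ for every $t>t_0$.
\item[(ii)] H3 holds, and $\beta(t,r,y)=0$ for all $t>t_0$, $r>0$ and $y\in\supp\mu_t$.
\end{enumerate}
Under H4 they are also equivalent to the following condition on the density.
\begin{enumerate}
\item[(iii)] $\lim_{|x|\to\infty}\mu(e^{-tB}x)/\mu(x)=0$ for every $t>t_0$.
\end{enumerate}
\end{theorem}

The characteristic function of $\mu_t$ is $\widehat\mu(\xi)/\widehat\mu(e^{tB^*}\xi)$, so (ii) involves only $\mu$ and $B$. In dimension one, $\kappa$ and (ii) can be read from the tails of $\mu$.

\begin{proposition}\label{prop:1d}
Let $d=1$ and $B=-\lambda$, and put
\[
\gamma(t)=\max_{\pm}\ \limsup_{u\to\infty}\frac{\mu\{\pm x>e^{\lambda t}u\}}{\mu\{\pm x>u\}}.
\]
Then $\kappa=\liminf_{t\to\infty}-t^{-1}\log\gamma(t)$. Moreover, \textup{(i)} holds if and only if $\gamma(t)=0$ for all $t>t_0$ and either $\Sigma>0$ or $\Pi(\R)=\infty$.
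\end{proposition}

Thus a one-dimensional L\'evy-OU semigroup is compact for all $t>0$ exactly when the noise is not compound Poisson with drift and each tail of $\mu$ is rapidly varying or eventually zero.

\section{Examples}\label{sec:ex}

\begin{example}[The fractional OU operator]
Let $A=-(-\Delta)^{\alpha/2}+\langle Bx,\nabla\rangle$ with $0<\alpha<2$. Then H3 holds, and we claim that
\[
\kappa=\max\{\kappa_0,0\},\qquad\kappa_0=\alpha\lambda_*-\sum_{i=1}^d(\Re\lambda_i-\lambda_*).
\]
For $B=-I$ the spectrum is therefore $-\mathbb N_0\cup\{\Re z\le-\alpha/p\}$. For $B=-\mathrm{diag}(1,\lambda)$ with $\lambda\ge1+\alpha$, it is the closed left half-plane.

To prove the claim, note that $\nu_t$ is symmetric stable with L\'evy density
\[
k_t(x)=c\int_t^\infty e^{-s\tr B}|e^{-sB}x|^{-d-\alpha}ds,
\]
and that $e^{-\kappa_0s}\le e^{-s\tr B}\|e^{sB}\|^{d+\alpha}\le e^{-\kappa_0s+o(s)}$. Take $r_0=1$. We use the estimate $\min\{u^{-d/\alpha},u|x|^{-d-\alpha}\}$, valid up to constants, for the density of $Z_u$ \cite{BG}.

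Suppose $\kappa_0>0$. Then $k_t\le\varepsilon_tc|x|^{-d-\alpha}$ with $\varepsilon_t=e^{-\kappa_0t+o(t)}$. So $Z_{\varepsilon_t}$ has law $\nu_t*\rho_t$, where $\rho_t\to\delta_0$. For large $t$ and $|x|$ this gives
\[
\nu_t(D(x,1))\le2\,\Pp(Z_{\varepsilon_t}\in D(x,2))\le C\varepsilon_t|x|^{-d-\alpha}.
\]
Also $k_0\ge c'|x|^{-d-\alpha}$, so the law of some $Z_u$ is a convolution factor of $\mu$. Hence $\mu(D(x,2))\ge c''|x|^{-d-\alpha}$ for large $|x|$, and $\kappa\ge\kappa_0$.

Suppose $\kappa>0$. The measures $R^\alpha\nu_t(R\,\cdot)$ converge vaguely to $k_t\,dx$ away from $0$ as $R\to\infty$. Lemma~\ref{lem:cover}, applied to indicators of dilated concentric balls, therefore gives $k_t\le2^d\beta(t)k_0$ a.e. Choose $t_1$ with $2^d\beta(t_1)\le1/2$. Then $k_0\le2(k_0-k_{t_1})\le C|x|^{-d-\alpha}$ a.e. By lower semicontinuity, $k_t\le C\beta(t)$ on the unit sphere. At a unit vector with $|e^{-tB}x|=\|e^{tB}\|^{-1}$, integration over $[t,t+1]$ gives $k_t(x)\ge c_1e^{-\kappa_0t}$. Thus $\kappa\le\kappa_0$.
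\end{example}

\begin{example}[All moments, but no spectral gap]
Let $d=1$, $B=-1$, $\Sigma=1$, $b=0$ and $\Pi=\sum_{k\ge1}x_k^{-k}\delta_{x_k}$. Let $U_k$ have the invariant law obtained by keeping only the first $k-1$ atoms. It has exponential moments. We can therefore choose $x_1=3$ and $x_k\ge2x_{k-1}$ inductively so that $\Pp(U_k>\sqrt{x_k}-1)\le x_k^{-k}$ for $k\ge2$. Both H2 and H4 hold.

The remaining atoms contribute a variable $J_k\ge0$ with $\E(J_k\wedge1)\le\sum_{j\ge k}x_j^{-j}(1+\log x_j)$. A single recent jump of size $x_k$ gives a lower bound on the tail. Hence
\[
\mu\{x>\sqrt{x_k}\}\le Cx_k^{-k}\log x_k,\qquad \mu\{x>x_k/e\}\ge\tfrac14x_k^{-k}.
\]
If $\gamma(t)<1$ for some $t$, the second tail divided by the first would be $O(x_k^{-c})$ with $c>0$, which is false. So $\kappa=0$. The point spectrum is $-\mathbb N_0$, but $\sigma(A_p)=\{\Re z\le0\}$. In particular, the necessary condition for compactness in \cite{Sar} is not sufficient.
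\end{example}

\begin{example}[Compact semigroups]
Assume H4 and that $\Pi$ has bounded support. Let $m$ be the mean of $\mu$. Differentiating $e^{\Psi_\infty}$ shows that, for $\phi\in C_c^\infty(\R^d)$,
\[
\int(x-m)\phi\,d\mu=\Sigma_\infty\int\nabla\phi\,d\mu+\iint y\,[\phi(x+y)-\phi(x)]\,\Pi_\infty(dy)\mu(dx).
\]
Taking translates of a bump function, we find for each $r$ an $R$ with $|x|\,\mu(D(x,r))\le C\mu(D(x,R))$. So $\nu_t(D(x,r))=o(\nu_t(D(x,R')))$ for some $R'$. Since $\mu_t$ has a positive continuous density, $\nu_t(D(x,R'))\le C\mu(D(x+y,2r))$. Therefore $P_t$ is compact for all $t>0$. This extends the one-dimensional example in \cite[\S5]{Sar}.

Next let $d=1$, $B=-1$, $\Sigma>0$ and $\Pi(dy)=e^{-y}\one_{y>0}dy$. Then $\mu$ is a Gaussian law convolved with an exponential law, so $\gamma(t)=0$ and $P_t$ is compact for all $t>0$. But $(\log\mu)'(x)\to-1$ as $x\to+\infty$. So the sufficient condition in \cite{Sar} is not necessary.
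\end{example}

\begin{example}[The half-plane $\mathbb H_p$ cannot be enlarged]\label{ex:gamma}
Let
\[
Af(x)=-xf'(x)+\int_0^\infty[f(x+y)-f(x)]e^{-y}dy.
\]
Here $\mu(dx)=e^{-x}\one_{x>0}dx$, $\mu_t=e^{-t}\delta_0+(1-e^{-t})\mu$, $\fa=1$ and $\kappa=\infty$. The function $f_s(x)=x^s-sx^{s-1}$ lies in $\Lp$ if $\Re s>1/q$. It satisfies $\Lambda f_s=x^s$, and hence $P_tf_s=e^{-st}f_s$. Together with Theorem~\ref{thm:spec}, this gives $\sigma(A_p)=\{0\}\cup\{\Re z\le-1/q\}$.
\end{example}

\begin{example}[Spectrum in strips]\label{ex:group}
Let $\rho_n$ be the law on $\R$ with characteristic function $(1+|\xi|)^{-n}$. It is a gamma mixture of Cauchy laws, and for $n\ge2$ its density is comparable to $(1+x^2)^{-1}$. Take $B=-1$ and compound Poisson noise with $\Pi=2\rho_1$. Then $\mu=\rho_2$, $\fa=2$ and $\kappa=1$.

The dilations form a strongly continuous group on $\Lp$. The jump part of $A$ is bounded, because $\mu*\Pi=2\rho_3\le C\mu$. So $A_p$ generates a group, and $\sigma(A_2)\subseteq\{-M\le\Re z\le0\}$ for some $M$. By Theorem~\ref{thm:spec}, $\sigma(A_2)$ contains the strip $-1\le\Re z\le-1/2$.

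Now add an independent diffusion OU coordinate with drift rate $N>M$. Expansion in Hermite polynomials turns the generator into $\bigoplus_{n\ge0}(A_2-nN)$. Its spectrum $\bigcup_n(\sigma(A_2)-nN)$ contains infinitely many vertical strips, separated by strips of the resolvent set.
\end{example}

\section{Preliminaries}\label{sec:prelim}
If $S$ is a kernel with $0\le S\le P_t$, H\"older's inequality gives $|Sf|^p\le(S1)^{p-1}S|f|^p$. By invariance of $\mu$,
\begin{equation}\label{eq:holder}
\|Sf\|_p\le\|S1\|_\infty^{1/q}\Big(\int S|f|^p\,d\mu\Big)^{1/p}\le\|S1\|_\infty^{1/q}\|f\|_p.
\end{equation}

\subsection{Smoothing}
The next lemma is a quantitative form of the absolute continuity theorems of Simon \cite{Sim} and Yamazato \cite{Y83}.

\begin{lemma}\label{lem:sing}
One has $\fa>0$. Let $s(t)$ be the mass of the singular part of $\mu_t$. If $a<\fa$, then $s(t)\le e^{-at}$ for large $t$. If $\fa=\infty$, then $s(t)=0$ for all $t>0$. The law $\mu$ is absolutely continuous. Finally, H3 holds if and only if $\fa=\infty$.
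\end{lemma}

\begin{proof}
If $W$ is admissible, then $W^\perp$ is $B^*$-invariant and
\begin{equation}\label{eq:W}
\Re\Psi_t(\xi)\ge-2t\,\Pi(\R^d\setminus W),\qquad\xi\in W^\perp.
\end{equation}
So $\Pi(\R^d\setminus W)>0$, since otherwise $\mu$ would lie on a hyperplane. The admissible subspaces form a compact set, on which $\Pi(\R^d\setminus W)$ is lower semicontinuous by Fatou's lemma. Hence $\fa>0$.

Realize $\mu_t$ as the law of $Y=\int_0^te^{uB}dZ_u$. Its Gaussian part has a density on the smallest $B$-invariant subspace $V_0$ containing the range of $\Sigma$. Put
\[
S_t=V_0+\operatorname{span}\{Be^{uB}\Delta Z_u:u\le t\}.
\]
On $\{S_t=\R^d\}$, the jumps larger than $1/k$ already suffice to span, for some $k$. Condition on the number and sizes of these jumps and on the smaller jumps. Then $Y$ is a smooth function of the Gaussian part and of the independent uniform times of the larger jumps. On the event that these jumps suffice, the function is a submersion. Submersions pull null sets back to null sets, so $s(t)\le\Pp(S_t\ne\R^d)$.

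Let $S\supseteq V_0$ be a proper subspace. Then $W=\{y:e^{uB}y\in S\text{ for all }u\}$ is admissible. If $y\notin W$, then $By\notin W$, and by analyticity $Be^{uB}y\notin S$ for almost every $u$. So, given the past, a proper $S_u$ fails to grow during an interval of length $h$ with probability at most $e^{-\fa h}$. Split $[0,t]$ into $n\ge d$ equal intervals. The dimension can grow at most $d-1$ times without reaching $d$, so
\[
s(t)\le\binom n{d-1}\exp\Big(-\fa t\,\frac{n-d+1}n\Big).
\]
This proves both claims about $s(t)$. The singular part of $\mu=\nu_t*\mu_t$ has mass at most $s(t)$ for every $t$, so it vanishes.

If $\fa=\infty$, then $\Re\Psi_1(\xi)\to-\infty$ by the Riemann-Lebesgue lemma. In the sum $\Psi_\infty(\xi)=\sum_{j\ge0}\Psi_1(e^{jB^*}\xi)$, all terms have nonpositive real part, and at least $c\log|\xi|$ of the arguments have norm at least $|\xi|^{1/2}$. This gives H3. If $\fa<\infty$, use \eqref{eq:W} and $\Psi_\infty(\xi)=\Psi_t(\xi)+\Psi_\infty(e^{tB^*}\xi)$ with $t=C\log|\xi|$. We get $\Re\Psi_\infty(\xi)\ge-C'\log|\xi|$ for large $\xi\in W^\perp$, so H3 fails.
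\end{proof}

\begin{lemma}\label{lem:split}
Let $0<a<\fa$. For all large $h$, and for all $h>0$ if $\fa=\infty$, there are $\delta>0$ and $0\le g\in C_c^\infty(\R^d)$ such that
\begin{equation}\label{eq:g}
\int g\ge1-e^{-ah},\qquad g(y+v)\,dy\le\mu_h(dy)\quad\text{for }|v|\le\delta.
\end{equation}
Put $Gf(x)=\int f(e^{hB}x+y)g(y)dy$ and $H=P_h-G$. Then $\|H\|\le e^{-ah/q}$, and $G\one_{D_R}$ and $\one_{D_R}G$ are compact on $\Lp$ for every $R$.
\end{lemma}

\begin{proof}
The law $\mu_h$ is a convolution of $n$ invertible linear images of $\mu_{h/n}$. Split each factor into its absolutely continuous and singular parts. A convolution of two nonnegative integrable functions is lower semicontinuous. So the terms with at least two absolutely continuous factors add up to a lower semicontinuous density. The other terms have mass at most $(n+1)s(h/n)^{n-1}$. For a suitable fixed $n$, this is less than $e^{-ah}$ in the stated range of $h$. Hence there is $0\le g_0\in C_c(\R^d)$ with $g_0\,dy\le\mu_h$ and $\int g_0>1-e^{-ah}$. Take for $g$ a fine mollification of $(g_0-\varepsilon)_+$ with $\varepsilon$ small.

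The bound on $H$ follows from \eqref{eq:holder}. The operator $G\one_{D_R}$ maps the unit ball of $\mathrm L^\infty(\mu)$ to uniformly Lipschitz functions supported in a fixed cube. Let $E_n$ be the conditional expectation for the partition into $n^d$ equal subcubes and the complement of the cube. The norm of $(I-E_n)G\one_{D_R}$ tends to $0$ on $\mathrm L^\infty(\mu)$ and is at most $2$ on $\mathrm L^1(\mu)$. By the Riesz-Thorin theorem it tends to $0$ on $\Lp$, so $G\one_{D_R}$ is compact. Finally, $\one_{D_R}G=\one_{D_R}G\one_{D_{R'}}$ for large $R'$.
\end{proof}

\subsection{Behavior at infinity}
\begin{lemma}\label{lem:cover}
Let $\beta'>\beta(t,r,y)$. There is $R$ with the following property. Suppose $F,\Phi\ge0$ are Borel, $F=0$ on $D_R$, and $F(w)\le\Phi(w')$ whenever $|w+y-w'|<3r$. Then
\[
\int F\,d\nu_t\le2^d\beta'\int\Phi\,d\mu.
\]
\end{lemma}

\begin{proof}
Choose $R$ so that $\nu_t(D(x,r))\le\beta'\mu(D(x+y,2r))$ for $|x|\ge R-r$. Then $\int_{D(x,r)}F\,d\nu_t\le\beta'\int_{D(x+y,2r)}\Phi\,d\mu$ for every $x$. Integrate with respect to $dx$.
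\end{proof}

Define a Euclidean norm by $|x|_*^2=\int_0^\infty|e^{tB}x|^2dt$, so that $L|x|_*^2=-|x|^2$. For $x\ne0$, let $\tau(x)$ be the unique real number with $|e^{\tau(x)B}x|_*=1$. The function $\tau$ is continuous and is comparable to $\log|x|$ at infinity. For $t\in\R$ and $M>0$,
\begin{equation}\label{eq:tau}
\tau(e^{tB}x)=\tau(x)-t,\qquad\lim_{|x|\to\infty}\ \sup_{|y|\le M}|\tau(x+y)-\tau(x)|=0.
\end{equation}
The limit holds because $\tau(x+y)-\tau(x)=\tau(e^{\tau(x)B}(x+y))$, and the argument on the right approaches $\{|\cdot|_*=1\}$.

\begin{lemma}\label{lem:mom}
If $0<k<\kappa$, then $\int e^{k\tau}d\mu<\infty$. In particular, $\mu$ has a moment of positive order if $\kappa>0$, and H2 holds if $\kappa=\infty$.
\end{lemma}

\begin{proof}
Choose $k'\in(k,\kappa)$ and $t$ with $2^d\beta(t)<e^{-k'(t+1)}$. For large $u$, \eqref{eq:tau} lets us apply Lemma~\ref{lem:cover} with $F=\one_{\{\tau>u\}}$ and $\Phi=\one_{\{\tau>u-1\}}$. This gives $\mu\{\tau>u+t\}\le e^{-k'(t+1)}\mu\{\tau>u-1\}$. By iteration, $\mu\{\tau>u\}=O(e^{-k'u})$.
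\end{proof}

\section{Proof of Theorem~\ref{thm:eig}}\label{sec:pfeig}

\begin{proof}[Proof of (1)]
Since $\mu$ is absolutely continuous, distinct polynomials in $\Pol_p$ are distinct in $\Lp$. Let $E_N$ be the space of elements of $\Pol_p$ of degree at most $N$, and let $Q\in E_N$. As $\mu=\nu_t*\mu_t$, we have $Q(e^{tB}\cdot+y)\in E_N$ for $\mu_t$-almost every $y$. This is an algebraic condition on $y$. For large $t$ the law $\mu_t$ is not singular, so the condition holds for all $y$.

The maps $Q\mapsto Q(e^{tB}\cdot+y)$ with $t$ large are therefore bijections of the finite-dimensional space $E_N$. The group they generate contains all such maps with $t\in\R$. Hence $E_N$ is invariant under translations, derivatives and $L$. By Fubini's theorem and translation invariance, $E_N\subseteq\mathrm L^1(\mu_t)$. Taylor's formula now shows that $P_t$ and $\Lambda$ preserve $E_N$. In particular, $E_N$ lies in the domain of $A_p$. Since $\Lambda-I$ lowers degrees, $\Lambda$ is bijective on $E_N$. Finally, $\mu=\nu_t*\mu_t$ gives the intertwining relation of \cite{Sar},
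\begin{equation}\label{eq:int}
\Lambda P_tf(x)=(\Lambda f)(e^{tB}x).
\end{equation}
Differentiating at $t=0$ proves (1).
\end{proof}

\begin{proof}[Proof of (2)]
By (1), it suffices to show that $(A_p-z)^kf=0$ forces $f$ to be a polynomial. Choose $0<a<\fa$ with $\Re z>-a/q$, and write $T=P_h=G+H$ as in Lemma~\ref{lem:split}. Choose $N$ with $\|e^{tB}\|^N\le Ce^{-at}$ for $t\ge0$.

Let $\phi$ be bounded and compactly supported, with $\int\phi Q\,d\mu=0$ for all polynomials $Q$ of degree less than $N$. By Taylor's formula, $|\int\phi w\,d\mu|\le C\|\nabla^Nw\|_\infty$ for smooth $w$. For bounded $u$ we have
\[
\|H^ju\|_\infty\le e^{-ahj}\|u\|_\infty,\qquad\|\nabla^NT^mGu\|_\infty\le Ce^{-ahm}\|u\|_\infty.
\]
The identity $T^n=H^n+\sum_{j=0}^{n-1}T^{n-1-j}GH^j$ therefore gives
\[
\Big|\int\phi\,T^nu\,d\mu\Big|\le Cne^{-ahn}\|u\|_\infty.
\]
The left side is also at most $\|\phi\|_\infty\|u\|_1$. By interpolation,
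\[
\Big|\int\phi\,P_{nh}f\,d\mu\Big|\le C(ne^{-ahn})^{1/q}\|f\|_p.
\]
On the other hand, $\int\phi\,P_tf\,d\mu$ is $e^{zt}$ times a polynomial in $t$. Since $\Re z>-a/q$, this polynomial vanishes, and so $\int\phi f\,d\mu=0$.

Thus the functional $\phi\mapsto\int\phi f\,d\mu$ vanishes on the common kernel of the finitely many moment functionals of order less than $N$. It is a linear combination of them, so $f$ is a polynomial $\mu$-a.e.
\end{proof}

\begin{proof}[Proof of (3)]
We may assume $z\in\mathbb N(\lambda)$ and $\kappa>0$. Since $Q(e^{-tB}x)=e^{-tL}Q(x)$, on $\{\tau\ge0\}$ we have $|Q|\le C(1+\tau)^ke^{-\tau\Re z}$. Now apply Lemma~\ref{lem:mom}.
\end{proof}

\begin{proof}[Proof of (4)]
Choose a maximal admissible $W$ with $\Pi(\R^d\setminus W)<\infty$. The projection of $X$ to $\R^d/W$ is a L\'evy-OU process, and its eigenfunctions lift to eigenfunctions of $A_p$. The drift matrix acts irreducibly on the quotient. After a change of coordinates and a translation, we may therefore assume that $|e^{tB}x|=e^{-\ell t}|x|$ with $\ell>0$, and that $Z$ is a nonzero compound Poisson process with all moments.

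Then $\int|y|^n\Pi_\infty(dy)<\infty$ for all $n\ge1$. So all derivatives of $\Psi_\infty$ of positive order are bounded. Moreover, $|\Psi_\infty(\xi)|\le C\log(2+|\xi|)$. For a large integer $m$, the function $(1+|\xi|^2)^{-m}e^{-\Psi_\infty(\xi)}$ and all its derivatives are integrable. It is thus the Fourier transform of a continuous, rapidly decreasing function $\varphi$.

Put $Ku(x)=\int u(x+y)\varphi(y)dy$. On continuous functions of polynomial growth, $K\Lambda=\Lambda K=(1-\Delta)^{-m}$. In particular, $\Lambda$ is injective on this class. For $\Re s>2m$, the function $f=K(1-\Delta)^m|x|^s$ belongs to the class and satisfies $\Lambda f=|x|^s$. By \eqref{eq:int}, $P_tf=e^{-\ell st}f$.

It remains to see that $f\ne0$ in $\Lp$. Otherwise $f$ vanishes on $\supp\mu$. Take $x\ne0$ in $\supp\Pi_\infty$. The law $\mu$ has a compound Poisson factor whose L\'evy measure has $x$ in its support, so $x+\supp\mu\subseteq\supp\mu$. This gives $|x|^s=\Lambda f(x)=0$, a contradiction.

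We turn to the last assertion of the theorem. Under H2 and H3 it follows from (1) and (2). Conversely, if the generalized eigenfunctions span $\Pol$, then $\Pol\subseteq\Lp$, which is H2. By (1) there are then only countably many eigenvalues, and (4) forces H3.
\end{proof}

\section{Proofs of Theorem~\ref{thm:spec} and Corollary~\ref{cor:gap}}\label{sec:pfspec}

\subsection{The essential growth bound}
Let $\|\cdot\|_{\rm ess}$ denote the distance to the compact operators, and let $\omega_{\rm ess}=\lim_{t\to\infty}t^{-1}\log\|P_t\|_{\rm ess}$.

\begin{proposition}\label{prop:upper}
One has $\omega_{\rm ess}\le-\min\{\kappa/p,\fa/q\}$.
\end{proposition}

\begin{proof}
We may assume $\kappa>0$. Fix $0<k<\kappa$, $0<a<\fa$ and $0<\varepsilon<1/2$, and put $\omega=\min\{k/p,a/q\}$. Let $h$ be so large that, for every $t\ge h$, Lemma~\ref{lem:split} applies at time $t$ and $2^d\beta(t)<e^{-kt}$. Take $g$ and $\delta$ from that lemma at time $h$, and put $\Theta=e^{hB}$.

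Consider independent steps $j=1,2,\dots$. Step $j$ consists of a variable $\zeta_j$ with law $\mu_h$ and a mark, \emph{regular} or \emph{irregular}, such that $\Pp(\zeta_j\in dy,\text{ regular})=g(y)dy$. A step is irregular with probability at most $e^{-ah}$. For an event $\Omega$ depending on the first $n$ steps, put
\[
S_\Omega f(x)=\E\Big[f\Big(\Theta^nx+\sum_{j=1}^n\Theta^{n-j}\zeta_j\Big);\Omega\Big].
\]
When $\Omega$ is the sure event, $S_\Omega=P_{nh}$.

\emph{Step 1: the gain from one window.} Choose $c>0$ and $\ell_0\ge1$ such that
\[
3r_0\|\Theta^\ell\|+\sum_{i\ge\ell}\|\Theta^i\|e^{ci}\le\delta\qquad\text{for all }\ell\ge\ell_0.
\]
For $\ell_0\le\ell<\ell'\le j$, the $(\ell,\ell')$-\emph{window} ending at $j$ consists of the steps $j-\ell'+1,\dots,j$. Call it \emph{good} if step $j$ is regular and
\begin{equation}\label{eq:size}
|\zeta_{j-i}|\le e^{ci}\qquad\text{for }\ell\le i<\ell'.
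\end{equation}
Let $\Gamma$ be the event that the window is good and all its variables are bounded by a given constant. For $f\ge0$ put
\[
F(w)=\E\Big[f\Big(\Theta^\ell w+\sum_{i=0}^{\ell'-1}\Theta^i\zeta_{j-i}\Big);\Gamma\Big].
\]
The transition operator of the window, restricted to $\Gamma$, is $Sf(x)=F(\Theta^{\ell'-\ell}x)$.

Let $|w-w'|<3r_0$. The argument of $f$ equals $\Theta^\ell w'+\sum_{i<\ell}\Theta^i\zeta_{j-i}+v$, where
\[
v=\Theta^\ell(w-w')+\sum_{\ell\le i<\ell'}\Theta^i\zeta_{j-i}.
\]
The vector $v$ is independent of the last $\ell$ steps, and $|v|\le\delta$ on $\Gamma$. Integrating first over step $j$ and using \eqref{eq:g}, we get $F(w)\le P_{\ell h}f(w')$. Lemma~\ref{lem:cover} now gives
\begin{equation}\label{eq:window}
\int Sf\,d\mu\le e^{-kh(\ell'-\ell)}\int f\,d\mu
\end{equation}
for every $f\ge0$ that vanishes on a sufficiently large ball.

\emph{Step 2: finding good windows.} By Lemma~\ref{lem:mom}, $\mu$ has a moment of positive order, and hence so does its convolution factor $\mu_h$. By Markov's inequality there is $M$ such that, for every $n$, the event
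\[
\Omega_n=\Big\{\sum_{j\le n}\log^+|\zeta_j|\le Mn\Big\}
\]
has probability at least $1-e^{-ahn}$. Fix an integer $m\ge M/(c\varepsilon)$ and integers $\ell_0<\ell_1<\dots<\ell_m$ with $\ell_{\iota-1}\le\varepsilon\ell_\iota$. A window \emph{of type} $\iota$ is an $(\ell_{\iota-1},\ell_\iota)$-window.

On $\Omega_n$, count the pairs $(j,\iota)$ with $j\le n$ such that the window of type $\iota$ ending at $j$ violates \eqref{eq:size}. Each such pair has a witness $(j-i,i)$ with $\log|\zeta_{j-i}|>ci$. The witness determines the pair, because the intervals $[\ell_{\iota-1},\ell_\iota)$ are disjoint. There are at most $Mn/c\le\varepsilon mn$ witnesses. So for some $\iota$, at most $\varepsilon n$ windows of type $\iota$ violate \eqref{eq:size}.

Let $I\subseteq\{1,\dots,n\}$ be the set of irregular steps. At least $n-\ell_m-\varepsilon n-|I|$ windows of type $\iota$ are good. Group their endpoints by residue modulo $\ell_\iota$ and keep the largest class $\mathcal J$. The corresponding windows are disjoint and have total length at least $n-\ell_m-\varepsilon n-|I|$.

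\emph{Step 3: summation.} We have covered $\Omega_n$ by at most $m4^n$ events $\Omega=\Omega(I,\iota,\mathcal J)$. Each says that $I$ is the set of irregular steps, that the windows ending in $\mathcal J$ are good, and that $|\zeta_j|\le e^{Mn}$ for all $j\le n$. Clearly $\Pp(\Omega)\le e^{-ah|I|}$.

The kernel $S_\Omega$ is dominated by a product of window operators and single-step operators, all with bounded noise. Each factor maps functions vanishing on a large enough ball to functions vanishing on any prescribed ball. The single steps are contractions on $\mathrm L^1(\mu)$. So \eqref{eq:window} can be iterated. For some $R=R(n)$ and all $f\ge0$ vanishing on $D_R$, we obtain
\[
\int S_\Omega f\,d\mu\le Ce^{-kh(n-|I|-2\varepsilon n)}\int f\,d\mu,
\]
with $C$ independent of $n$. By \eqref{eq:holder},
\[
\|S_\Omega\one_{D_R^c}\|\le Ce^{-ah|I|/q-kh(n-|I|-2\varepsilon n)/p}\le Ce^{-hn(\omega-2\varepsilon k)}.
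\]
The complement of $\Omega_n$ contributes an operator of norm at most $e^{-ahn/q}$. Also $\|P_{nh}\one_{D_R}\|_{\rm ess}\le e^{-ahn/q}$, by Lemma~\ref{lem:split} at time $nh$. Altogether,
\[
\|P_{nh}\|_{\rm ess}\le2e^{-ahn/q}+Cm4^ne^{-hn(\omega-2\varepsilon k)}.
\]
Thus $\omega_{\rm ess}\le-\omega+2\varepsilon k+h^{-1}\log4$. Let $h\to\infty$, then $\varepsilon\to0$, and finally $k\uparrow\kappa$ and $a\uparrow\fa$.
\end{proof}

\subsection{Filling the half-plane}
A \emph{singular sequence} for a closed operator $T$ on $\Lp$ is a weakly null sequence of unit vectors $f_n$ in its domain with $Tf_n\to0$. We use the following facts.
\begin{itemize}
\item $T$ has finite-dimensional kernel and closed range if and only if it has no singular sequence. The index is constant along continuous paths of such operators, and the Fredholm operators of index zero form an open set \cite[\S IV.5]{Kato}.
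\item If $0\le S\le T$ on $\Lp$ and $T$ is compact, then $S$ is compact \cite{DF}.
\item The growth bound of a positive strongly continuous semigroup on $\Lp$ equals the spectral bound of its generator \cite{Weis}.
\end{itemize}

\begin{proposition}\label{prop:lower}
If $-\fa/q<\Re z<-\kappa/p$, then $z\in\sigma(A_p)$.
\end{proposition}

\begin{proof}
Suppose that $z$ is in the resolvent set, and put $c=-\Re z>0$.

For $K\in[1,\infty]$, let $\epsilon_K=\Pi\{|y|>K\}$, and let $\Omega^K_t$ be the event that $Z$ has no jump larger than $K$ up to time $t$. For a bounded, compactly supported $V\ge0$, put
\[
Q_tf(x)=\E\Big[f(X^x_t)\exp\Big(-\int_0^tV(X_s^x)ds\Big);\Omega^K_t\Big].
\]
For $V=0$, \eqref{eq:holder} gives
\begin{equation}\label{eq:PQ}
\|P_t-Q_t\|\le(1-e^{-\epsilon_Kt})^{1/q}.
\end{equation}
So in this case $Q$ is a strongly continuous semigroup. Call its generator $A^K$, so that $A^\infty=A_p$. For general $V$ the generator is $A^K-V$, by the Feynman-Kac formula.

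\emph{Step 1: singular sequences escape to infinity.} Let $\Re z'=-c$, and let $(f_n)$ be singular for $A^K-V-z'$. Then $Q_hf_n-e^{z'h}f_n\to0$ for each $h$. Choose $a$ with $cq<a<\fa$, and split $P_h=G+H$ by Lemma~\ref{lem:split}. Inserting the weight $(g\,dy/d\mu_h)(Y_h)$ in the definition of $Q_h$, we get $Q_h=Q'+Q''$ with $0\le Q'\le G$ and $0\le Q''\le H$. The operator $\one_{D_R}Q'$ is compact by domination. Hence
\[
\limsup_n\|\one_{D_R}f_n\|_p\le e^{ch}e^{-ah/q}.
\]
Letting $h\to\infty$, we find that $\one_{D_R}f_n\to0$ for every $R$.

\emph{Step 2: moving to the real axis.} Suppose that $(f_n)$ is singular for $A_p-z-\ii\eta$, with $\eta\in\R$. Put $U=e^{\ii\eta\tau}$. By \eqref{eq:tau},
\[
P_t(Uf_n)(x)-e^{-\ii\eta t}U(x)P_tf_n(x)=\E\big[f_n(X^x_t)\big(U(X_t^x)-U(X^x_t-Y_t)\big)\big].
\]
The event $|Y_t|>M$ contributes at most $2\Pp(|Y_t|>M)^{1/q}$ to the norm. Its complement contributes at most $\|\chi f_n\|_p$, where $\chi(x)=\sup_{|y|\le M}|U(x)-U(x-y)|$. The function $\chi$ is bounded and vanishes at infinity, so $\chi f_n\to0$ by Step 1.

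It follows that $P_t(Uf_n)-e^{zt}Uf_n\to0$ for every $t$. Integrating against $e^{-t}dt$ shows that $(1-z)^{-1}$ is an approximate eigenvalue of $(1-A_p)^{-1}$. This contradicts $z\notin\sigma(A_p)$. So $A_p-z-\ii\eta$ has no singular sequence, for any $\eta$. By constancy of the index, $A_p+c$ is Fredholm of index zero.

\emph{Step 3: killing preserves the index.} By \eqref{eq:PQ}, $(1-A^K)^{-1}\to(1-A_p)^{-1}$ in norm as $K\to\infty$. Since
\[
-(A^K+c)=\big(I-(1+c)(1-A^K)^{-1}\big)(1-A^K),
\]
the operator $A^K+c$ is Fredholm of index zero for all large $K$. Fix such a finite $K$. By Step 1, a singular sequence for $A^K-sV+c$, with $0\le s\le1$, would be singular for $A^K+c$. Hence $A^K-V+c$ is Fredholm of index zero for every $V$ as above.

\emph{Step 4: the killed semigroup decays.} Let $\widetilde A$ be the L\'evy-OU operator with the jumps larger than $K$ removed. Fix $M>cq$ and let $F=1+|x|_*^{2m}$. Then $\widetilde AF$ equals $-m|x|_*^{2m-2}|x|^2$ plus a polynomial of degree less than $2m$. For large $m$ we have $\widetilde AF\le-MF$ outside a ball. Let $V$ be a large multiple of the indicator of that ball, so that $(\widetilde A-V)F\le-MF$ everywhere.

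It\^o's formula gives $Q_t1\le Q_tF\le e^{-Mt}F$. By \eqref{eq:holder}, $\|\one_{D_R}Q_t\|\le C_Re^{-Mt/q}$. For $u$ in the domain of $A^K$ and $f=-(A^K-V+c)u$, we have
\[
u=e^{ct}Q_tu+\int_0^te^{cs}Q_sf\,ds,
\]
and the first term on the right tends to zero in $\Lp$ on every ball. So $A^K-V+c$ is injective. By Step 3 it is bijective.

For $f\ge0$, the integrals above therefore increase to a function $u\in\Lp$, and converge in norm. By linearity, $\int_0^\infty e^{cs}Q_sf\,ds$ converges for every $f\in\Lp$. Hence the spectral bound of $A^K-V$ is at most $-c$. By Weis's theorem,
\begin{equation}\label{eq:weis}
\lim_{t\to\infty}t^{-1}\log\|Q_t\|\le-c.
\end{equation}

\emph{Step 5: a lower bound.} Fix $t$ and put $\pi_t=\Pp(|Y_t|<r_0,\ \Omega^K_t)$. As $|x|\to\infty$, the probability that the process started in $e^{-tB}D(x,r_0)$ meets $\supp V$ before time $t$ tends to zero, uniformly in the starting point. So $Q_t\one_{D(x,2r_0)}\ge\pi_t-o(1)$ on $e^{-tB}D(x,r_0)$. It follows that
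\[
\|Q_t\|\ge\pi_t\,\beta(t)^{1/p}.
\]
Conditionally on $\Omega_t^K$, the law of $Y_t$ converges as $t\to\infty$ to the invariant law of $\widetilde A$. By H1, that law converges to $\mu$ as $K\to\infty$, so it charges $D_{r_0}$ when $K$ is large. Thus $\liminf_te^{\epsilon_Kt}\pi_t>0$, and \eqref{eq:weis} yields $c\le\epsilon_K+\kappa/p$. Letting $K\to\infty$ contradicts $c>\kappa/p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Since the spectrum is closed, Proposition~\ref{prop:lower} shows that it contains $\mathbb H_p\cap\{\Re z\le-\kappa/p\}$. At every other point of $\mathbb H_p$ we have $\Re z>\omega_{\rm ess}$, by Proposition~\ref{prop:upper}. There the spectrum consists of eigenvalues \cite[Corollary IV.2.11]{EN}. By Theorem~\ref{thm:eig}(2) and (3), these are exactly the points of $\mathbb N(\lambda)$ in that region.

Under H3, $\sigma(P_t)$ contains $0$ and $e^{t\sigma(A_p)}$, since the closure of the latter set contains $0$. Any point of $\sigma(P_t)$ of modulus greater than $e^{-\kappa t/p}$ is an eigenvalue, by Proposition~\ref{prop:upper}. It lies in $e^{t\mathbb N(\lambda)}$ by the spectral mapping theorem for the point spectrum \cite[Theorem IV.3.7]{EN}.
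\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
In (1), sufficiency is immediate. If $\kappa<\infty$, then $\kappa/p<\fa/q$ for large $p$, and $\sigma(A_p)$ contains a strip. If $\kappa=\infty$ and H3 fails, apply Lemma~\ref{lem:mom} and Theorem~\ref{thm:eig}(4).

For (2), restrict the semigroup to functions of mean zero. Its growth bound is the larger of $\omega_{\rm ess}$ and its spectral bound \cite[Corollary IV.2.11]{EN}. The eigenvalue $0$ is algebraically simple by Theorem~\ref{thm:eig}(2). The other points of $\mathbb N(\lambda)$ have real part at most $-\lambda_*$, and this value is attained. Theorem~\ref{thm:spec} and Proposition~\ref{prop:upper} now give both assertions.
\end{proof}

\section{Proofs of Theorem~\ref{thm:cpt} and Proposition~\ref{prop:1d}}\label{sec:pfcpt}

\begin{proof}[Proof of Theorem~\ref{thm:cpt}]
(i)$\Rightarrow$(ii). Let $P_t$ be compact. Since $\mu$ is absolutely continuous, $e^{\ii\langle\xi,\cdot\rangle}\to0$ weakly as $|\xi|\to\infty$. Hence $e^{\Re\Psi_t(\xi)}=\|P_te^{\ii\langle\xi,\cdot\rangle}\|_p\to0$. By \eqref{eq:W}, $\fa=\infty$, which is H3.

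Let $y\in\supp\mu_t$. We have $P_t\one_{D(x+y,2r)}\ge\mu_t(D(y,r))>0$ on $e^{-tB}D(x,r)$. If $D(x+y,2r)$ is $\mu$-null, then so is $e^{-tB}D(x,r)$. For the other $x$, the normalized indicators of $D(x+y,2r)$ tend weakly to zero as $|x|\to\infty$. Their images under $P_t$ tend to zero in norm, and so $\beta(t,r,y)=0$.

(ii)$\Rightarrow$(i). Fix $t>t_0$ and $h>0$. Since $\fa=\infty$, the operators $G$ of Lemma~\ref{lem:split} approximate $P_h$ in norm. It suffices to show that $P_tG$ is compact for each of them. Choose $r$ with $4r\|e^{hB}\|\le\delta$. By \eqref{eq:g}, for $f\ge0$,
\begin{equation}\label{eq:harnack}
Gf(w)\le P_hf(w')\qquad\text{if }|w-w'|<4r.
\end{equation}
By \eqref{eq:holder}, $P_t$ is a norm limit of finite sums of operators
\[
Sf(x)=\int_Ef(e^{tB}x+v)\mu_t(dv),\qquad E\subseteq D(y,r),\quad y\in\supp\mu_t.
\]
For one such operator and $f\ge0$, put $F(w)=\int_EGf(w+v)\mu_t(dv)$. By \eqref{eq:harnack}, $F(w)\le P_hf(w')$ whenever $|w+y-w'|<3r$. Since $\beta(t,r,y)=0$, Lemma~\ref{lem:cover} shows that the norm of $SG\one_{D_R^c}$ on $\mathrm L^1(\mu)$ tends to zero as $R\to\infty$. By \eqref{eq:holder}, the same holds on $\Lp$. As $G\one_{D_R}$ is compact, $SG$ is compact, and therefore so is $P_tG$.

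Now assume H4, so that every $\mu_h$ has a positive continuous density.

(iii)$\Rightarrow$(i). Condition (iii) gives $\nu_t(x)/\mu(x)\to0$, so $\beta(t,r,0)=0$ for every $r$. Since $g$ has compact support, \eqref{eq:harnack} holds for every $r$ up to a constant factor. The preceding argument then applies with the single set $E=D_r$ and $r$ large.

(ii)$\Rightarrow$(iii). The density $\mu$ is a mixture of Gaussian densities with covariance $\Sigma_\infty$. The Cauchy-Schwarz inequality gives
\[
\mu(x+v)\mu(x-v)\ge e^{-\langle\Sigma_\infty^{-1}v,v\rangle}\mu(x)^2.
\]
Averaging over $v\in e^{-tB}D_1$, we get $\mu(e^{-tB}x)\le C\mu(e^{-tB}D(x,1))$. By (ii) with $y=0$, this is $o(\mu(D(x,2)))$ for $t>t_0$. For $h>0$,
\[
\mu(e^{hB}x)=\int\mu_h\big(e^{hB}(x-x')\big)\mu(dx')\ge c\,\mu(D(x,2)).
\]
Hence $\mu(e^{-tB}x)=o(\mu(e^{hB}x))$, which is (iii) at time $t+h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:1d}]
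For $d=1$, we have $\fa=\infty$ exactly when $\Sigma>0$ or $\Pi(\R)=\infty$. Fix $s,r>0$ and $y\in\R$. We claim that
\begin{equation}\label{eq:1d}
\gamma(t+s)\le2\beta(t,r,y),\qquad\beta(t+s,r,y)\le C\gamma(t),
\end{equation}
where the second inequality holds, with $C$ independent of $t$, provided $\gamma(t_1)<1$ for some $t_1$. These inequalities and Theorem~\ref{thm:cpt} imply the proposition. If $\gamma\equiv1$, the first one alone gives $\kappa=0$ and excludes compactness.

We treat the right tail $\overline\mu(u)=\mu\{x>u\}$; the left tail is handled in the same way. Apply Lemma~\ref{lem:cover} with $F=\one_{(u,\infty)}$ and $\Phi=\one_{(u+y-3r,\infty)}$. For $\beta'>\beta(t,r,y)$ and large $u$, it gives $\overline\mu(e^{\lambda t}u)\le2\beta'\overline\mu(e^{-\lambda s}u)$. This proves the first inequality.

The law $\mu$ is self-decomposable, hence unimodal by Yamazato's theorem \cite{Y78}. So its density is eventually nonincreasing. Together with $\gamma(t_1)<1$, this gives, for large $u$,
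\[
c\,\overline\mu(u)\le u\,\mu(u)\le C\,\overline\mu(e^{-\lambda s/3}u).
\]
Therefore, for large $x$,
\[
\mu\big(e^{\lambda(t+s)}D(x,r)\big)\le\frac Cx\,\overline\mu(e^{\lambda(t+s/3)}x),\qquad
\mu(D(x+y,2r))\ge\frac cx\,\overline\mu(e^{\lambda s/3}x),
\]
with constants independent of $t$. This proves the second inequality in \eqref{eq:1d}.
\end{proof}

\end{document}
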